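# The Error Barrier in Multi-View Joint Subspace Estimation: Minimax Rates and a Phase Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The error of AJIVE, the standard estimator of a subspace shared by $K$ noisy matrices, can stop decreasing as $K$ grows. Yang and Ma asked whether such a barrier applies to every estimator. We show that the answer depends on the weakest individual components. Let $\varepsilon$ be the ratio of the spectral detection threshold to the joint signal strength, and let $\theta$ be the misalignment of the individual subspaces. If the individual components are otherwise unrestricted, the minimax error is of order $1\wedge\varepsilon/(\sqrt\theta\log K)$, for $K$ up to exponential in the dimension. A logarithmic barrier already appears at logarithmic individual rank, however strong the joint signal is. If all nonzero singular values are at least $\beta$ times the threshold, the optimal exponent of $K$ for large sublinear ranks is $\frac2\pi\arctan\beta$. It reaches the parametric value $1/2$ exactly at the threshold. The upper bounds come from unbiased spectral filters that need no individual ranks. The lower bounds come from a low-rank prior whose posterior is Gaussian up to an exponentially small error.

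## 1 Introduction

Studies in genomics, imaging and other fields measure the same $n$ units with several instruments and ask which directions of variation the instruments share. The JIVE model (Lock et al., 2013) describes $K$ such views by
$$
A_k=S_k+\sigma E_k\in\mathbb R^{n\times d},\qquad S_k=UV_k^\top+U_kW_k^\top,\qquad k\in[K].\tag{1}
$$
Here $U$ spans the joint subspace, $U_k$ spans an individual subspace, and $E_k$ is noise. AJIVE (Feng et al., 2018) estimates each column space by a truncated SVD and averages the resulting projectors.

One hopes that $K$ views reduce the single-view error $\varepsilon$ to $\varepsilon/\sqrt K$. Yang and Ma (2025) found that the error of AJIVE levels off instead, and asked whether this is a limit of the problem itself. Li and Lyu (2025) traced the effect to a bias of order $\varepsilon^2$ and proved a matching lower bound for AJIVE. Neither paper establishes a barrier for all estimators.

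Both analyses of AJIVE assume that every nonzero singular value of $S_k$ is well above
$$\tau:=\sigma(nd)^{1/4}.$$
This is the level at which a spike emerges from the noise spectrum (Baik et al., 2005; Benaych-Georges and Nadakuditi, 2012). The assumption requires the nuisance to be strong, as well as the target. The following example shows why that matters.

**Example 1.** Let $S_k=\lambda uv^\top+t\,u_k(v+w)^\top$, with unit vectors $u\perp u_k$ and $v\perp w$, and with $t<\tau\ll\lambda$. The leading left singular vector is close to $u+(t/\lambda)u_k$. The second singular value, which would reveal this tilt, is hidden in the noise. If the $u_k$ lean in a common direction, averaging the leading singular vectors does not remove the tilt.

We determine how far any method can remove it.

### 1.1 Main contributions

Write $\varepsilon=\tau/\lambda$, where $\lambda$ is the joint signal strength.

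| | Smallest nonzero singular value | Upper bound | Lower bound for all estimators |
|---|---|---|---|
| Yang and Ma (2025); Li and Lyu (2025) | $\gg\tau$ | $\varepsilon K^{-1/2}+\varepsilon^2$ | $\varepsilon K^{-1/2}$ |
| Theorems 1 and 2 | unrestricted | $\varepsilon/\log K$ | $\varepsilon/\log(nK/s)$ |
| Theorem 3 | $\ge\beta\tau$, $\beta<1$ | $\varepsilon K^{-\frac2\pi\arctan\beta+o(1)}$ | $\varepsilon(nK/s)^{-\frac2\pi\arctan\beta-o(1)}$ |

*Table 1. Rates for $d\asymp n$, fixed joint rank and misalignment, and worst-case loadings. Individual ranks are at most $s$. The first row takes $s$ bounded and omits logarithms. The other rows take $s\gtrsim\log(nK)$.*

First, we find the minimax rate without a spectral gap, up to absolute constants. It is first order in $\varepsilon$, and halving it requires squaring the number of views.

Second, under the signal strength condition of Yang and Ma, at low signal-to-noise ratio and with unrestricted individual ranks, $\exp\{\Theta(\varepsilon)\}$ views are necessary and sufficient.

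Third, we find the exact exponent connecting the logarithmic and parametric regimes. At and above the threshold, a polynomial-time estimator has error $\varepsilon K^{-1/2+o(1)}$. In that regime the barrier belongs to AJIVE rather than to the problem.

### 1.2 Related Work

The closest recent result is that of Song, Yang and Ma (2026). They correct the second-order bias of AJIVE and obtain the minimax rate for two views with comparable ranks and all singular values well above $\tau$. Baharav et al. (2025) and Agterberg (2026) treat shared subspaces without individual components. For weak factors in a single matrix, see Onatski (2012).

Several of our tools come from elsewhere. Adding imaginary noise to remove bias is a device from measurement error models (Stefanski, 1989). The pairing of polynomial approximation with moment matching was developed by Lepski et al. (1999), Cai and Low (2011) and Wu and Yang (2019). Kong and Valiant (2017) estimate spectra from unbiased moments. Polyanskiy et al. (2017) obtain sharp exponents from duality and complex interpolation. Our prior uses the Hubbard–Stratonovich idea of making a model Gaussian conditionally on an auxiliary variable, which here is the data matrix itself.

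### 1.3 Notation

We write $\|\cdot\|$ for the Euclidean or operator norm, and $\ell(\hat U,U)=\|\hat U\hat U^\top-UU^\top\|$. The symbol $\top$ denotes transposition without conjugation, also for complex matrices. Put
$$\mathcal D(Z)=\begin{pmatrix}0&Z\\Z^\top&0\end{pmatrix}.$$
Positive constants $c,C$ may change between occurrences. They are absolute unless stated otherwise.

## 2 Preliminaries for JIVE

### 2.1 The Decomposition

In (1), the matrix $[U\ U_k]$ has $r+r_k$ orthonormal columns and $S_k$ has rank $r+r_k$. All entries of $E_1,\dots,E_K$ are independent standard Gaussians. We take $d\ge n$ and $K\ge2$, and treat $r\ge1$ and $\sigma$ as known.

Let $P_k$ be the projector onto $\ker S_k^\top$, and put $\bar P=K^{-1}\sum_kP_k$. When the joint subspace is identifiable, it is the kernel of $\bar P$.

### 2.2 Filter-Based Estimation

A *filter* is an even entire function $f(z)=\rho(z^2)$ that is real on $\mathbb R$ and has $f(0)=1$. For a complex matrix $Z$, set
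$$F(Z)=\rho(ZZ^\top).$$
This is the upper left block of $f(\mathcal D(Z))$. If $f$ is small away from zero, then $F(S_k/\tau)$ is a smooth substitute for $P_k$.

This substitute can be estimated without bias. If $E'$ is an independent copy of $E$, the law of $E+iE'$ is invariant under multiplication by unit complex numbers. The mean value property therefore removes the noise in expectation.

**Algorithm 1 (Unbiased spectral filtering).** The inputs are the views, a filter $f$, an integer $J$ and a level $\kappa\in(0,\infty]$.

1. Draw independent standard Gaussian matrices $E'_{kj}$ and compute
$$R_k=\frac1J\sum_{j=1}^J\operatorname{Re}F\big((A_k+i\sigma E'_{kj})/\tau\big).$$
2. Clip the eigenvalues of $R_k$ to $[-\kappa,\kappa]$, obtaining $\tilde R_k$. Set $\hat M=K^{-1}\sum_k\tilde R_k$.
3. Return the eigenvectors $\hat U$ for the $r$ smallest eigenvalues of $\hat M$.

## 3 Minimax Error Bounds

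### 3.1 Setup and Key Quantities

Fix $\lambda,\theta>0$ and recall that $\varepsilon=\tau/\lambda$. Let $\Theta(s,\beta)$ consist of the models (1) satisfying the following conditions.

- **(J) Joint strength.** $S_kS_k^\top\succeq\lambda^2UU^\top$ for every $k$.
- **(M) Misalignment.** $\|K^{-1}\sum_kU_kU_k^\top\|\le1-\theta$. Equivalently, $\bar P\succeq\theta(I-UU^\top)$.
- **(G) Rank and gap.** $r_k\le s$, and every nonzero singular value of $S_k$ is at least $\beta\tau$.

Condition (J) says that each unit vector in $\operatorname{span}U$ has a preimage under $S_k$ of norm at most $1/\lambda$. It holds if $(1-\delta_k^2)^{1/2}\sigma_{\min}(V_k)\ge\lambda$, where $\delta_k$ is the cosine of the smallest angle between the spans of $V_k$ and $W_k$.

The choice $\beta=0$ imposes no gap. When $\beta=1/\varepsilon$, (G) implies (J), and the conditions are those of Yang and Ma with ranks at most $s$.

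The minimax error, with randomized estimators allowed, is
$$
\mathcal E(s,\beta)=\inf\Big\{t:\ \text{some }\hat U\text{ has }\sup_{\Theta(s,\beta)}\mathbb P\{\ell(\hat U,U)>t\}\le\tfrac1{10}\Big\}.
$$

### 3.2 No Spectral Gap: Upper Bound

**Theorem 1.** There are constants $c_0,C_0,C$ such that the following holds on $\Theta(n,0)$. Run Algorithm 1 with
$$f(z)=\Big(\frac{\sin Lz}{Lz}\Big)^2,\qquad L=1\vee c_0\log K,\qquad J=1,\qquad\kappa=\infty.$$
If $\theta\ge C_0K^{-1/4}$, then with probability at least $1-CKe^{-n}$,
$$\ell(\hat U,U)\le\frac{C\varepsilon}{\sqrt\theta\,\log K}.$$
For every $\theta>0$, the same bound holds for an $r$-dimensional subspace that minimizes the maximum, over its unit vectors $v$, of
$$
\Phi(v)=v^\top\hat Mv+C_0K^{-1/4}\max_kv^\top\hat\Sigma_k^{-1}v,\qquad
\hat\Sigma_k=I+\tau^{-2}(A_kA_k^\top-d\sigma^2I)_+ .
$$

Here $(\cdot)_+$ is the positive part of a symmetric matrix. Neither estimator uses $\lambda$, $\theta$ or the $r_k$, and no condition number appears. We make no computational claim for the second estimator.

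The proof normalizes each view separately. It therefore also covers view-specific $\sigma_k$, $\lambda_k$ and $d_k\ge n$, with $\varepsilon=\max_k\sigma_k(nd_k)^{1/4}/\lambda_k$.

### 3.3 A Lower Bound for Every Estimator

**Theorem 2.** Suppose $r\le cn$, $\theta\le1/4$ and $\log(nK)\le cn$.

(a) If $C\log(nK)\le s\le n$ and $0\le\beta\le c/\log(nK/s)$, then
$$\mathcal E(s,\beta)\ge c\Big(1\wedge\frac{\varepsilon}{\sqrt\theta\,\log(nK/s)}\Big).$$

(b) If $2\le s\le cn$, then
$$\mathcal E(s,0)\ge c\Big(1\wedge\frac{\varepsilon}{s\sqrt\theta}\,(nK)^{-1/(4s-4)}\Big).$$

In the hard instances all individual ranks equal one known number, so the difficulty does not come from rank selection. Theorems 1 and 2(a) immediately give two corollaries.

**Corollary 1 (Minimax rate).** If $r\le cn$, $\theta\le1/4$ and $\log(nK)\le cn$, then
$$
\mathcal E(n,0)\asymp1\wedge\frac{\sigma(nd)^{1/4}}{\lambda\sqrt\theta\,\log K}.
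$$
The same rate holds for $\mathcal E(s,0)$ when $C\log(nK)\le s\le n$ and $K\ge(n/s)^a$, with constants depending on $a>0$.

**Corollary 2 (Weak views).** Under the same conditions on $r,\theta,K$, we have $\mathcal E(n,1/\varepsilon)\ge c$ whenever $\log K\le c\varepsilon$. Also $\mathcal E(n,1/\varepsilon)\le C\varepsilon/(\sqrt\theta\log K)$. Hence, for fixed $\theta$ and $1\ll\varepsilon\ll n$, reaching a sufficiently small fixed error takes $\exp\{\Theta(\varepsilon)\}$ views.

Without individual components, stacking the views succeeds once $K\gtrsim\varepsilon^4$ (Cai and Zhang, 2018). Individual components thus turn a polynomial sample size into an exponential one.

**Connection with Li and Lyu (2025).** Their lower bound is second order in $\varepsilon$, concerns one algorithm, and assumes a gap. Theorem 2 shows that, without a gap, every estimator has a first-order error that decays only logarithmically. The bound is for worst-case loadings and does not cover their sign-symmetric random model. Ranks above $\log(nK)$ do occur in practice: their TCGA analysis uses individual ranks from 19 to 31, with $\log(nK)\approx7$.

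### 3.4 Positive Spectral Gap: The Exact Exponent

For $0<\beta<1$, define
$$\alpha(\beta)=\frac2\pi\arctan\beta .$$

**Theorem 3.** Fix $\beta\in(0,1)$, $\gamma\ge1$ and $0<\alpha_-<\alpha(\beta)<\alpha_+$. There are $c,C$, depending only on these numbers, with the following property. Suppose
$$
d\le\gamma n,\quad\theta\le\tfrac14,\quad\varepsilon\le1/\beta,\quad r+s\le cn,\quad s\ge C\log(nK),\quad K\ge(\theta^{-1}\log n)^C.
$$
Then
$$
c\,\frac\varepsilon\theta\Big(\frac{nK}s\Big)^{-\alpha_+}\le\mathcal E(s,\beta)\le C\sqrt r\,\frac\varepsilon\theta\,K^{-\alpha_-}.
$$
Algorithm 1 attains the upper bound with $J\le K^C$.

For example, fix $r$ and $\theta$, take $s=\lfloor n/\log n\rfloor$, and let $K\asymp n^a$ for any $a>0$. Then
$$\mathcal E(s,\beta)=\varepsilon\,K^{-\frac2\pi\arctan\beta+o(1)}.$$
The classes shrink as $\beta$ grows, and $\alpha(\beta)\to1/2$ as $\beta\to1$. So every exponent below $1/2$ is attainable when $\beta\ge1$, whereas the exponent is strictly smaller than $1/2$ when $\beta<1$.

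Our bounds differ through the factor $n/s$. We do not determine the exact rate when both $s$ and $K$ are very small relative to $n$, or when $s\ll\log(nK)$.

# Supplementary Material

## A Summary

Sections B.1 and B.2 prove the upper bounds. Section B.3 reduces the lower bounds to a scalar approximation problem, which Sections B.4 and B.5 solve. The lemmas are proved in Section C.

We use one classical formula (Ransford, 1995, Section 4.5). For $0<a<b$, the harmonic measure at $0$ of the circle in the slit disk $\{|\zeta|<b\}\setminus[a,b)$ is
$$\omega(a,b)=\frac4\pi\arctan\sqrt{a/b}.\tag{2}$$

## B Proofs of Theorems and Propositions

In Sections B.1 and B.2 we rescale so that $\tau=1$. Thus $\sigma=(nd)^{-1/4}$ and $\lambda=1/\varepsilon$. Define
$$T_k=(I+S_kS_k^\top)^{1/2},\qquad\|v\|_*=\max_k\|T_k^{-1}v\|,\qquad M=K^{-1}\sum_kF(S_k).$$
We have $\|v\|_*\le\|v\|$. By (J), $\|u\|_*\le\varepsilon$ for unit vectors $u\in\operatorname{span}U$.

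For real $S$, complex $H$ and real $t$, the matrix $e^{it\mathcal D(S)}$ is unitary. Gronwall's inequality therefore gives
$$\|e^{it\mathcal D(S+H)}\|\le e^{|t|\|H\|}.\tag{3}$$

### B.1 Proof of Theorem 1

**Lemma 1.** Use the filter of Theorem 1. Let $S$ be real, let $T=(I+SS^\top)^{1/2}$, and let $\Pi$ be a real orthogonal projector with $S\Pi=S$. For complex $H$, put $|H|=2\|H\Pi\|+\|HH^\top\|^{1/2}$. Then
$$\|T\,F(S+H)\,T\|\le4e^{4L|H|}.$$

**Lemma 2.** Let $G=E+iE'$, and let $\Pi$ be a real orthogonal projector of rank $n$. For a large constant $C$, the set
$$\mathcal G=\{Z:\|Z\Pi\|\le C\sqrt n,\ \|Z\|\le C\sqrt d,\ \|ZZ^\top\|\le C\sqrt{nd}\}$$
contains $G$ with probability at least $1-e^{-n}$. Using operator norm distance, define
$$\mathcal G^+=\{Z:\operatorname{dist}(Z,\mathcal G)\le2\sqrt n\},\qquad\chi(Z)=\big(1-\operatorname{dist}(Z,\mathcal G)/\sqrt n\big)_+.$$
If $\varphi$ is entire, $\varphi(0)=0$ and $|\varphi|\le1$ on $\mathcal G^+$, then $\mathbb E[\varphi(G)\chi(G)]=0$, and $\varphi\chi$ is $2/\sqrt n$-Lipschitz in Frobenius norm.

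For each view, choose $\Pi_k$ of rank $n$ with $S_k\Pi_k=S_k$. Let $G_k=E_k+iE'_{k1}$, and let $\mathcal G_k,\chi_k$ be as in Lemma 2. Since $d\ge n$, we have $|\sigma Z|\le C$ on $\mathcal G_k^+$.

Fix $v,v'$ with $\|v\|_*,\|v'\|_*\le1$. By Lemma 1, the function
$$\varphi_k(Z)=v^\top\{F(S_k+\sigma Z)-F(S_k)\}v'$$
is bounded by $e^{CL}$ on $\mathcal G_k^+$. Hence $K^{-1}\sum_k\operatorname{Re}(\varphi_k\chi_k)(G_k)$ is centered and $2e^{CL}/\sqrt{nK}$-Lipschitz. By Gaussian concentration, its absolute value exceeds $Ce^{CL}/\sqrt K$ with probability at most $2e^{-6n}$.

Take a union bound over pairs from a $1/4$-net of the $\|\cdot\|_*$ unit ball, of size at most $9^n$. Intersect with the events $G_k\in\mathcal G_k$, on which $\chi_k=1$. If $c_0$ is small, then with probability at least $1-(K+2)e^{-n}$,
$$|v^\top(\hat M-M)v|\le\xi\|v\|_*^2\quad\text{for all }v,\qquad\xi:=C_1K^{-1/4}.\tag{4}$$

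Since $f\ge0$ on $\mathbb R$ and $f(0)=1$, we have $M\succeq\bar P\succeq\theta(I-UU^\top)$. Since $x^2f(x)\le L^{-2}$, condition (J) gives $u^\top Mu\le\varepsilon^2/L^2$ for unit vectors $u\in\operatorname{span}U$.

Let $v$ be a unit vector in $\operatorname{span}\hat U$, and put $x=\|(I-UU^\top)v\|$. Then $\|v\|_*\le\varepsilon+x$. The Courant–Fischer formula and (4) give
$$\theta x^2-2\xi(\varepsilon^2+x^2)\le v^\top\hat Mv\le\varepsilon^2(L^{-2}+\xi).$$
If $\theta\ge4\xi$, it follows that $x^2\le C\varepsilon^2/(\theta\log^2K)$. The largest such $x$ is $\ell(\hat U,U)$, which proves the first claim.

For the second claim, with probability $1-CKe^{-n}$ all views satisfy $\sigma\|E_k\Pi_k\|\le C$ and $\sigma^2\|E_kE_k^\top-dI\|\le C$. Then
$$\tfrac12S_kS_k^\top-CI\preceq A_kA_k^\top-d\sigma^2I\preceq\tfrac32S_kS_k^\top+CI.$$
Consequently $C_2^{-1}T_k^2\preceq\hat\Sigma_k\preceq C_2T_k^2$ for some $C_2\ge1$. Take $C_0=4C_1C_2$. By (4),
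$$v^\top Mv\le\Phi(v)\le v^\top Mv+C\xi\|v\|_*^2.$$
Comparing the minimizing subspace with $\operatorname{span}U$ gives $\theta\,\ell(\hat U,U)^2\le\varepsilon^2(L^{-2}+C\xi)$. ∎

### B.2 Proof of the Upper Bound in Theorem 3

Constants in this section may depend on $\beta,\gamma,\alpha_-$.

**Lemma 3.** There are $Q>1$, $\eta\in(0,1)$ and a filter $\phi$ of exponential type such that $\phi(z)=O(|z|^{-3})$ in every horizontal strip, and
$$
|\phi|\le Q^{-2\alpha_-}\ \text{on }[\beta,\infty),\qquad
|\phi|\le Q^{1-2\alpha_-}\ \text{on }\Omega:=\{|z|\le1+\eta\}\cup\{|\operatorname{Im}z|\le\eta\}.
$$

**Lemma 4.** Let $d\le\gamma n$, $G_0=(E+iE')/\sqrt2$, and let $S$ be real of rank at most $cn$. With probability at least $1-Ce^{-cn}$,
$$\|(z-\mathcal D(S+\sigma G_0))^{-1}\|\le C\quad\text{whenever }|z|\ge1+\eta\text{ and }|\operatorname{Im}z|\ge\eta.$$

Take $f=\phi^L$ with $L=\lceil\log K/(2\log Q)\rceil$. Put $\delta=K^{-\alpha_-}$ and $\kappa=\delta K$. Using one factor of $\phi$ for decay, Lemma 3 gives
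$$\sup_{x\ge\beta}(1+x)|f(x)|\le C\delta,\qquad\int_{\partial\Omega}(1+|z|)|f(z)|\,|dz|\le C\delta\sqrt K.\tag{5}$$

**Second moments.** Let $\mathcal Z=\mathcal D(S_k+H)$. Since $\mathcal D(S_k)=\mathcal Z-\mathcal D(H)$,
$$\|F(S_k+H)T_k\|\le(1+\|H\|)\|f(\mathcal Z)\|+\|\mathcal Zf(\mathcal Z)\|.\tag{6}$$
By the Paley–Wiener theorem, $\phi$ and $z\phi$ are Fourier transforms of integrable functions with compact support. So (3) bounds (6) by $e^{CL(1+\|H\|)}$. For $H=\sigma G$ or $H=\sigma G_0$, this bound has fourth moment at most $e^{CL}$. In particular, all expectations below exist, and phase invariance gives $\mathbb ER_k=F(S_k)$.

For $H=\sigma G_0$ there is a sharper bound. With probability $1-Ce^{-cn}$, we have $\|H\|\le C$ and Lemma 4 applies. Cauchy's formula on $\partial\Omega$ and (5) then bound (6) by $C\delta\sqrt K$. The exceptional event contributes at most $Ce^{CL-cn}\le C$ to the second moment, because $\log K$ is at most a small multiple of $n$. Therefore
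$$\mathbb E\|F(S_k+\sigma G_0)v\|^2\le C\delta^2K\|v\|_*^2.$$

Next we use the Segal–Bargmann isometry: for entire $\varphi$ of exponential type,
$$\mathbb E_E\big|\mathbb E_{E'}\varphi(E+iE')\big|^2=\mathbb E|\varphi(G_0)|^2.$$
Indeed, averaging over $E'$ maps monomials to Hermite polynomials, and the two orthogonal systems have the same norms. Averaging over only $J$ draws adds at most $J^{-1}e^{CL}\|v\|_*^2$ to the second moment. A choice $J\le K^C$ therefore gives
$$\mathbb E\|R_kv\|^2\le C\delta^2K\|v\|_*^2.\tag{7}$$

**Bias.** Clipping changes a real number $x$ by at most $x^2/\kappa$. By (7),
$$|v^\top\mathbb E(R_k-\tilde R_k)v'|\le\kappa^{-1}\mathbb E\big[\|R_kv\|\|R_kv'\|\big]\le C\delta\|v\|_*\|v'\|_*.$$
By (5), (G) and (J), we also have $\|M-\bar P\|\le C\delta$ and $\|MU\|\le C\delta\varepsilon$. The same two bounds thus hold with $\mathbb E\hat M$ in place of $M$.

**Fluctuations.** We have $\tilde R_k^2\preceq R_k^2$ and $\|\tilde R_k\|\le\delta K$. The matrix Bernstein inequality gives $\|\hat M-\mathbb E\hat M\|\le C\delta\log n$ with probability at least $0.99$. Independence and (7) give
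$$\mathbb E\|(\hat M-\mathbb E\hat M)U\|_F^2\le Cr\delta^2\varepsilon^2.$$
By the lower bound on $K$, with probability at least $0.9$,
$$\|\hat M-\bar P\|\le\theta/2,\qquad\|\hat MU\|\le C\sqrt r\,\delta\varepsilon.$$
The eigenvalues of $\hat M$ on the complement of $\hat U$ are then at least $\theta/2$. Hence $\ell(\hat U,U)\le2\|\hat MU\|/\theta$. ∎

### B.3 A General Lower Bound

Set $\sigma=1$ and fix $\eta\in(0,1/5]$. Constants in this section may depend on $\eta$. For $D\ge N$, define
$$g(\zeta,y)=\frac{1+\zeta\sqrt{N/D}}{1+\zeta^2-\zeta y},\qquad|\zeta|\le1-\eta,\quad y\in I_\eta:=[-2-\tfrac{\eta^2}2,\,2+\tfrac{\eta^2}2].$$
For $|y|\le2$, the denominator has both roots on the unit circle. On the whole stated domain its modulus is therefore at least $\eta^2/2$. So $g$ is holomorphic in $\zeta$, with
$$|g|\le4/\eta^2,\qquad\text{and}\qquad g\ge1/5\ \text{ for }\zeta\in[0,1-\eta].\tag{8}$$

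**Lemma 5 (A prior with Gaussian posterior).** Let $D\ge N\ge C$, $p\le cN$ and $\zeta_1,\dots,\zeta_p\in[0,1-2\eta]$. Put $t_j=\zeta_j\sqrt{ND}$. There is a joint law of $X\in\mathbb R^{N\times D}$ and vectors $x_j\in\mathbb R^N$, $w_j\in\mathbb R^D$ with the following properties. Write
$$B=\sum_j\sqrt{t_j}\,x_jw_j^\top,\qquad Y=\frac{XX^\top-(N+D)I}{\sqrt{ND}}.$$

(a) The spectrum of $Y$ lies in $I_\eta$. Given $X$, the $x_j$ are independent with laws $\mathcal N(0,N^{-1}g(\zeta_j,Y))$.

(b) With probability $1-Ce^{-cN}$, the Gram matrix of the $w_j$ is within $\eta$ of the identity in operator norm. The same holds for the $2p$ vectors $x_j,x'_j$ from two independent copies.

(c) Replacing $X$ by $B+E$, with $E$ independent standard Gaussian noise, changes the joint law by at most $Ce^{-cN}$ in total variation.

**Proposition 1.** Let $\theta\le1/4$, and let $m,L\ge1$ be integers with $r+m(L+1)\le cn$ and $\log(nK)\le cn$. Put $N=n-r-m$ and $D=d-r-m$. Take nodes
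$$0=\zeta_0<\zeta_1\le\dots\le\zeta_L\le1-2\eta$$
and vectors $a,b\in\mathbb R^{L+1}$ with $a_0=b_0=\sqrt{24\theta}$. Write $|a|_\zeta^2=\sum_{i\ge1}a_i^2/\zeta_i$. Suppose $0<\Delta\le1/3$ and
$$\sup_{y\in I_\eta}\Big|\sum_{i=0}^La_ib_i\,g(\zeta_i,y)\Big|\le\frac1{30}\sqrt{\frac m{nK}}\sum_{i=0}^L|a_ib_i|,\tag{C1}$$
$$\Delta(|a|_\zeta+|b|_\zeta)\le\varepsilon/4,\tag{C2}$$
$$\beta\big(\zeta_1^{-1/2}+|a|_\zeta+\Delta|b|_\zeta\big)<(1-\eta)^2.\tag{C3}$$
Then $\mathcal E(m(L+1),\beta)\ge\Delta/6$.

*Proof.* **The prior.** Independently for each view, draw vectors $x_{li},w_{li}$ from Lemma 5. Here $l\in[m]$, $0\le i\le L$, and the index $(l,i)$ has node $\zeta_i$. Let $\Gamma_a,\Gamma_b\in\mathbb R^{N\times m}$ have columns $\sum_ia_ix_{li}$ and $\sum_ib_ix_{li}$.

Draw one vector $h$ uniformly from $\{\pm\Delta/\sqrt m\}^m$. For a large $\Lambda\ge2\lambda$, set
$$
S_k=\Lambda I_{r-1}\oplus\begin{pmatrix}\Lambda&0&0\\0&\Lambda I_m&0\\\Lambda\Gamma_bh&-\Lambda\Gamma_a&B\end{pmatrix},\qquad
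U_h=I_{r-1}\oplus\frac1{\sqrt{1+\Delta^2}}\begin{pmatrix}1\\h\\0\end{pmatrix}.
$$
The matrices $\Gamma_a,\Gamma_b,B$ depend on $k$.

Assume that Lemma 5(b) holds for all cyclically consecutive pairs of views. This fails with probability at most $CKe^{-cN}\le0.01$. We check that the model then lies in $\Theta(m(L+1),\beta)$. The first $r-1$ coordinates play no role and are omitted.

**Strength, rank and gap.** The column space of $B$ is spanned by the $x_{li}$ with $i\ge1$. It contains $(\Gamma_a-\Gamma_b)h$, because $a_0=b_0$. Hence $(1,h,0)$ is in the column space of $S_k$, and $r_k=m(L+1)$.

Let $v=(v_1,v_2,v_3)=S_kz$, choosing $z_3$ in the row space of $B$. Then $(z_1,z_2)=(v_1,v_2)/\Lambda$. Write $v_3=\sum c_{li}x_{li}$. Comparing coefficients gives
$$\sqrt{t_i}\,w_{li}^\top z_3=c_{li}-v_1b_ih_l+a_iv_{2l},\qquad i\ge1.$$
The Gram bounds and $(ND)^{1/4}\ge(1-\eta)\tau$ yield
$$\|z\|\le\frac{\|v\|}\Lambda+\frac{\zeta_1^{-1/2}\|v_3\|+\Delta|b|_\zeta|v_1|+|a|_\zeta\|v_2\|}{(1-\eta)^2\tau}.$$
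For $v=(1,h,0)$, (C2) gives $\|z\|\le\|v\|/\lambda$, which is (J). For general $v$, (C3) gives (G) once $\Lambda$ is large enough.

**Misalignment.** The column space of $S_k$ is $\operatorname{span}(1,h,0)+\mathcal V_k$, where
$$\mathcal V_k=\{(0,z_2,-\Gamma_az_2+Bz_3)\}.$$
Take unit vectors $v\in\mathcal V_k$ and $v'\in\mathcal V_{k+1}$. The coefficients of the $x_{l0}$ show that $\|v_3\|^2\ge a_0^2\|v_2\|^2/2$. Thus $\|v_3\|^2\ge\vartheta:=a_0^2/(2+a_0^2)$, and likewise for $v'$. The joint Gram bound gives $|\langle v_3,v_3'\rangle|\le\|v_3\|\|v_3'\|/4$. Therefore
$$\langle v,v'\rangle\le1-\tfrac38(\|v_3\|^2+\|v_3'\|^2)\le1-\tfrac34\vartheta.$$
The sum of the projectors onto $\mathcal V_k$ and $\mathcal V_{k+1}$ thus has norm at most $2-\frac34\vartheta$. It follows that $K^{-1}\sum_k\operatorname{dist}(x,\mathcal V_k)^2\ge\frac38\vartheta\|x\|^2$ for all $x$.

Now let $v\perp(1,h,0)$, and put $x=v-v_1(1,h,0)$. Then $x_1=0$, $\|x\|\ge\|v\|$, and
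$$\|P_kv\|^2=\|P_kx\|^2\ge\min_t\big\{t^2+(\operatorname{dist}(x,\mathcal V_k)-|t|\Delta)_+^2\big\}=\frac{\operatorname{dist}(x,\mathcal V_k)^2}{1+\Delta^2}.$$
Hence $v^\top\bar Pv\ge\vartheta\|v\|^2/3$. Since $\vartheta/3=4\theta/(1+12\theta)\ge\theta$, condition (M) holds.

**Information.** By Lemma 5(c), we may replace the lower right block of each $A_k$ by its matrix $X$, at a total variation cost of at most $0.01$. Each view is then generated from $(X,\Gamma_a,\Gamma_bh)$ by a rule that does not depend on $h$. Reveal these triples. The law of $(X,\Gamma_a)$ does not depend on $h$.

Condition on $X$ and work in an eigenbasis of $Y$, with eigenvalues $y_j$. By Lemma 5(a), the pairs $((\Gamma_a)_{jl},(\Gamma_b)_{jl})$ are independent centered Gaussians. Let $s_{aj},s_{bj}$ be their standard deviations and $\varrho_j$ their correlation. By (8), Cauchy–Schwarz and (C1),
$$|\varrho_j|\le\frac{5\,|\sum_ia_ib_ig(\zeta_i,y_j)|}{\|a\|\|b\|}\le\frac16\sqrt{\frac m{nK}}.$$
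Given also $\Gamma_a$, the coordinates of $\Gamma_bh$ are independent Gaussians. They have means $\varrho_j(s_{bj}/s_{aj})(\Gamma_ah)_j$ and variances $\Delta^2s_{bj}^2(1-\varrho_j^2)$. For two values of $h$ differing in one sign, the Kullback–Leibler divergence over all views is therefore
$$\frac{2K}m\,\mathbb E\sum_{j=1}^N\frac{\varrho_j^2}{1-\varrho_j^2}\le\frac18.$$
By Pinsker's inequality, every estimator gets each sign wrong with probability at least $3/8$ in this experiment. In the original experiment, the expected fraction of wrong signs is at least $3/8-0.01$.

Finally, a direct calculation gives $\ell(U_h,U_{h'})\ge\|h-h'\|/2$. Suppose an estimator had error at most $\Delta/6$ with probability $0.9$ throughout the class. On that event, rounding it to the nearest $U_{\hat h}$ gives $\|\hat h-h\|\le2\Delta/3$, so at most $1/9$ of the signs are wrong. The expected fraction of wrong signs would be at most $1/9+0.11$, a contradiction. ∎

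### B.4 Proof of Theorem 2

Take $\eta=1/5$ and $\zeta_*\in(0,1/2]$. Use the Chebyshev nodes and weights
$$\zeta_i=\zeta_*\sin^2\frac{\pi i}{2L},\qquad\nu_0=1,\quad\nu_i=2(-1)^i\ \ (0<i<L),\quad\nu_L=(-1)^L.$$
For $0\le j<L$ we have $\sum_i\nu_i\cos(\pi ij/L)=0$. So the weights annihilate all polynomials in $\zeta$ of degree less than $L$.

Set $a_i=\sqrt{24\theta|\nu_i|}$ and $b_i=(-1)^ia_i$. By (8), the Taylor remainder of order $L$ of $g(\cdot,y)$ is at most $C(5\zeta_*/4)^L$ on $[0,\zeta_*]$. Thus (C1) holds if
$$C(5\zeta_*/4)^L\le\sqrt{m/(nK)}.\tag{9}$$
Since $\zeta_i\ge\zeta_*i^2/L^2$, we have $|a|_\zeta=|b|_\zeta\le9L\sqrt{\theta/\zeta_*}$. Hence (C2) holds with
$$\Delta=\frac13\wedge\frac{\varepsilon\sqrt{\zeta_*}}{72L\sqrt\theta},$$
and (C3) holds when $\beta\le c\sqrt{\zeta_*}/L$.

For (a), take $\zeta_*=1/2$, $L=\lceil C_1\log(nK/s)\rceil$ and $m=\lfloor c_1s/(L+1)\rfloor$. First choose $c_1$ small enough for Proposition 1. Then choose $C_1$ large enough for (9), which is possible because $nK/s\ge2$. The assumption $s\ge C\log(nK)$ ensures $m\ge1$.

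For (b), take $m=1$, $L=s-1$ and $\zeta_*=c(nK)^{-1/(2L)}$. In both cases Proposition 1 gives the claim. ∎

### B.5 Proof of the Lower Bound in Theorem 3

Choose $\eta$ so small that
$$\underline\zeta:=\beta^2(1-\eta)^{-6}<1-2\eta,\qquad\omega:=\omega(\underline\zeta,1-2\eta)<2\alpha_+.$$
This is possible by (2). Put $R=C_1(nK/s)^{\alpha_+/\omega}$, with $C_1$ large.

For a real polynomial $\varphi$, let $\|\varphi\|_\circ$ be its maximum modulus on $|\zeta|=1-2\eta$. Let $\|\varphi\|_-$ be its maximum modulus on $[\underline\zeta,1-2\eta]$. Subharmonicity of $\log|\varphi|$ gives
$$|\varphi(0)|\le\|\varphi\|_\circ^{\omega}\|\varphi\|_-^{1-\omega}\le R^{\omega-1}\|\varphi\|_\circ+R^\omega\|\varphi\|_-.$$
By the Hahn–Banach and Riesz theorems, there is a real signed measure $\nu$ on that interval, of total variation at most $R^\omega$, such that
$$\Big|\varphi(0)+\int\varphi\,d\nu\Big|\le R^{\omega-1}\|\varphi\|_\circ\quad\text{for all real polynomials }\varphi.$$

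By (8), Taylor polynomials of degree $O(\log R)$ approximate $g(\cdot,y)$ within $1/R$ on $|\zeta|\le1-2\eta$. The vector of moments of $R^{-\omega}\nu$ up to that degree lies in the convex hull of the vectors $\pm(1,\zeta,\zeta^2,\dots)$. Carathéodory's theorem gives $L\le C\log R$ nodes $\zeta_i\in[\underline\zeta,1-2\eta]$, possibly repeated, and nonzero weights $\nu_i$ that reproduce these moments of $\nu$. They satisfy
$$\sum_{i=1}^L|\nu_i|=R^\omega,\qquad\sup_{y\in I_\eta}\Big|g(0,y)+\sum_{i=1}^L\nu_ig(\zeta_i,y)\Big|\le CR^{\omega-1}.$$

Take $m=\lfloor s/(L+1)\rfloor\ge1$, and set
$$a_i=\frac\eta4\sqrt{|\nu_i|R^{-\omega}},\quad b_i=\frac{24\theta\nu_i}{a_i}\quad(i\ge1),\qquad\Delta=\frac{c\,\varepsilon}{\theta R^\omega}.$$
Condition (C1) follows from $R\ge C\sqrt{(L+1)nK/s}$. This holds for large $C_1$, because $\alpha_+/\omega>1/2$.

Moreover,
$$\beta\zeta_1^{-1/2}\le(1-\eta)^3,\qquad\beta|a|_\zeta\le\eta/4,\qquad\beta|b|_\zeta\le96\,\theta R^\omega/\eta.$$
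Our assumptions give $\theta R^\omega\ge1$ and $\varepsilon\le1/\beta$. For small $c$ we therefore obtain $\Delta\le1/3$, condition (C2), and $\beta\Delta|b|_\zeta\le\eta/4$. Condition (C3) follows from $(1-\eta)^3+\eta/2<(1-\eta)^2$. Proposition 1 completes the proof. ∎

## C Proofs of Lemmas

### C.1 Proof of Lemma 1

We have
$$(S+H)(S+H)^\top=(S+H\Pi)(S+H\Pi)^\top+H(I-\Pi)H^\top.$$
The last term is complex symmetric. By Takagi's factorization it equals $H_1H_1^\top$, with $\|H_1\|^2\le\|HH^\top\|+\|H\Pi\|^2$. Hence $F(S+H)=F(S'+H')$, where $S'=[S\ \ 0]$, $H'=[H\Pi\ \ H_1]$ and $\|H'\|\le|H|$.

Put $\mathcal Z=\mathcal D(S'+H')$ and
$$f_0(z)=\frac{\sin Lz}{Lz}=\frac1{2L}\int_{-L}^Le^{itz}\,dt.$$
By (3), both $f_0(\mathcal Z)$ and $\mathcal Zf_0(\mathcal Z)$ have norm at most $e^{L|H|}$. The block diagonal matrix $\mathcal T=(I+\mathcal D(S')^2)^{1/2}$ satisfies $\|\mathcal Tx\|\le(1+|H|)\|x\|+\|\mathcal Zx\|$. Thus
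$$\|\mathcal Tf_0(\mathcal Z)\|\le(2+|H|)e^{L|H|}\le2e^{2L|H|}.$$
Multiply $\mathcal Tf_0(\mathcal Z)$ by its transpose and take the upper left block. ∎

### C.2 Proof of Lemma 2

The first two bounds defining $\mathcal G$ are standard Gaussian norm bounds. For unit vectors $x,x'$, the variable $x^\top GG^\top x'$ is a sum of $d$ independent centered subexponential variables. Bernstein's inequality and a net give the third bound, since $d\ge n$.

Both $\chi$ and the law of $G$ are invariant under $G\mapsto e^{it}G$. The average of $\varphi(e^{it}G)$ over $t$ is $\varphi(0)=0$, so the mean vanishes.

Every operator norm ball of radius $\sqrt n$ centered in the support of $\chi$ lies in $\mathcal G^+$. Cauchy's estimate bounds the derivative of $\varphi$ on that support by $1/\sqrt n$. Since $\chi$ is $1/\sqrt n$-Lipschitz, the claim follows. ∎

### C.3 Proof of Lemma 3

By (2), choose $b>1$ with $\omega(\beta^2,b)>2\alpha_-$. Let $V(\zeta)$ be the harmonic measure at $\zeta$ of the circle in $\{|\zeta|<b\}\setminus[\beta^2,b)$, extended by zero on the slit. It is continuous and subharmonic in the open disk, and $0\le V\le1$.

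On a slightly smaller disk that contains the closed unit disk, the Riesz decomposition gives
$$V(\zeta)=\int\log|\zeta-t|\,d\mu(t)+\operatorname{Re}H(\zeta).$$
Here $\mu$ is a finite positive measure on the slit, and $H$ is holomorphic and real on the real axis. Approximate $\mu$ weakly by measures $j^{-1}\sum_i\delta_{t_{ji}}$ on its support, and put $h_j(\zeta)=e^{jH(\zeta)}\prod_i(\zeta-t_{ji})$.

Then $j^{-1}\log|h_j(0)|\to V(0)>2\alpha_-$. Upper semicontinuity of the logarithmic kernel and continuity of $V$ give
$$\limsup_j\max_{|\zeta|\le1}\big(j^{-1}\log|h_j(\zeta)|-V(\zeta)\big)\le0.$$
Fix a large $j$ and put $Q=e^j$. The function $h=h_j/h_j(0)$ satisfies $|h|<Q^{-2\alpha_-}$ on $[\beta^2,1]$ and $|h|<Q^{1-2\alpha_-}$ on the closed unit disk.

Restrict $h$ to that disk and extend it by the constant $h(1)$ on $[1,16]$. This compact set has connected complement. Mergelyan's theorem gives a real polynomial $p$ with $p(0)=1$ that satisfies the same strict bounds, the first now on $[\beta^2,16]$.

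It remains to damp $p$ at infinity. Define
$$q(z)=\Big(\frac{\sin(z/2)}{z/2}\Big)^2,\qquad\psi_l(z)=\big\{1-(1-q(z))^l\big\}^{2^l}.$$
On the unit disk $|1-q|<1/4$, so $\psi_l\to1$ uniformly there. On $\mathbb R$ we have $0\le\psi_l\le1$. For real $|x|\ge4$,
$$1-(1-q(x))^l\le\min\{4l/x^2,\ 1-(3/4)^l\}.$$
Hence $p(x^2)\psi_l(x)\to0$ uniformly on $|x|\ge4$.

For large $l$, the filter $\phi(z)=p(z^2)\psi_l(z)$ has exponential type and the required decay. It satisfies the first bound on $[\beta,\infty)$, and the second bound strictly on the unit disk and the real axis. Uniform continuity on horizontal strips extends the second bound to $\Omega$ for small $\eta$. ∎

### C.4 Proof of Lemma 4

Write $\mathcal H=\mathcal D(\sigma G_0)$. We first show that, with probability $1-Ce^{-cn}$,
$$\|\mathcal H^j\|\le C(1+\eta/2)^j\quad\text{for all }j\ge0.\tag{10}$$
By compactness, it suffices to consider sequences along which $d/n$ converges.

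Realize $G_0$ and $G_0^\top$ as the off-diagonal blocks of $(\mathcal W_1+i\mathcal W_2)/\sqrt2$, where $\mathcal W_1,\mathcal W_2$ are independent GOE matrices. We use strong asymptotic freeness (Fan, Sun and Wang, 2021). It states that the norm of a fixed polynomial in the normalized GOE matrices and a coordinate projector converges to the norm of its free limit. Hence $\|(\sigma^2G_0G_0^\top)^j\|\to\|\mathsf w^j\|$ for a limit element $\mathsf w$.

The free limit is unchanged if GOE is replaced by GUE. In that case the two blocks are independent complex Gaussian matrices, and their product is bi-unitarily invariant. So $\mathsf w$ is R-diagonal, with $L^2$ norm $1$. The spectral radius of an R-diagonal element equals its $L^2$ norm (Haagerup and Larsen, 2000).

Since $\|\mathcal H^{2j+2}\|\le\|\mathcal H\|^2\|(\sigma^2G_0G_0^\top)^j\|$, some fixed $j_0$ has $\limsup_n\|\mathcal H^{j_0}\|<(1+\eta/2)^{j_0}$. With $\chi$ from Lemma 2, the function $\chi\|\mathcal H^{j_0}\|$ is $C/\sqrt n$-Lipschitz. Gaussian concentration and submultiplicativity give (10). Consequently $\mathcal R=(z-\mathcal H)^{-1}$ has norm at most $C/|z|$ for $|z|\ge1+\eta$.

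Write $\mathcal D(S)=\mathcal V\Lambda_0\mathcal V^\top$, where $\Lambda_0$ is real diagonal and $\mathcal V$ has at most $2cn$ real orthonormal columns. For fixed $j\ge1$, apply Lemma 2 and Gaussian concentration to $x^\top\mathcal H^jx'$, over a net of unit vectors in the range of $\mathcal V$. If $c$ is small enough, $\|\mathcal V^\top\mathcal H^j\mathcal V\|$ is below any prescribed constant, except with exponentially small probability.

Use this for finitely many $j$, and use (10) for the rest of the Neumann series. We obtain
$$\|\mathcal V^\top\mathcal R\mathcal V-z^{-1}I\|\le\eta/(4|z|^2)\qquad\text{for all }|z|\ge1+\eta.$$
Thus $\Xi=(\mathcal V^\top\mathcal R\mathcal V)^{-1}$ satisfies $\|\Xi-zI\|\le\eta/2$. If also $|\operatorname{Im}z|\ge\eta$, then $\|(\Xi-\Lambda_0)^{-1}\|\le2/\eta$. The Woodbury identity gives
$$(z-\mathcal H-\mathcal D(S))^{-1}=\mathcal R+\mathcal R\mathcal V\{\Xi(\Xi-\Lambda_0)^{-1}\Xi-\Xi\}\mathcal V^\top\mathcal R.$$
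Its norm is at most $C$, whatever the size of $\Lambda_0$. ∎

### C.5 Proof of Lemma 5

Let $\mathcal X$ be the compact set of matrices $X$ for which the spectrum of $Y$ lies in $I_\eta$ and
$$\sup_{0\le\zeta\le1-\eta}|N^{-1}\operatorname{tr}g(\zeta,Y)-1|\le\eta/2.$$

**Step 1: subcritical signals give data in $\mathcal X$.** We claim that every fixed $B$ with rank at most $p$ and $\|B\|\le(ND)^{1/4}$ satisfies
$$\mathbb P(B+E\notin\mathcal X)\le Ce^{-cN}.\tag{11}$$
The Sudakov–Fernique inequality remains valid when the same deterministic function is added to both processes (Vitale, 2000). With independent standard Gaussian vectors $e,e'$, it gives
$$\mathbb E\|B+E\|\le\mathbb E\sup_{\|x\|=\|w\|=1}\{x^\top Bw+e^\top x+e'^\top w\}.$$
Let $a$ and $b$ be the norms of the projections of $x$ and $w$ onto the column and row spaces of $B$. Splitting $e,e'$ along these spaces bounds the right side by
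$$2\sqrt p+2+\sup_{a,b\in[0,1]}\big\{(ND)^{1/4}ab+\sqrt N(1-a^2/2)+\sqrt D(1-b^2/2)\big\}.$$
The supremum is $\sqrt N+\sqrt D$, by the arithmetic–geometric mean inequality.

For the smallest singular value, restrict $B+E$ to $\ker B$, where it is pure noise. The standard Gaussian bound gives $\mathbb E\sigma_N(B+E)\ge\sqrt{D-p}-\sqrt N$. By concentration, all $N$ singular values lie within $(1+\eta^2/10)\sqrt N$ of $\sqrt D$ with probability $1-Ce^{-cN}$. The spectrum of $Y$ then lies in $I_\eta$.

For the trace condition, put $q=\sqrt{N/D}$, and let $\mu_q$ have density
$$\frac{\sqrt{4-y^2}}{2\pi(1+q^2+qy)}\quad\text{on }[-2,2].$$
When $B=0$, the expected Kolmogorov distance between the spectral distribution of $Y$ and $\mu_q$ tends to zero as $N\to\infty$, uniformly in $D\ge N$. This is the Marchenko–Pastur theorem, together with Bai and Yin (1988) for $q\to0$.

Adding $B$ changes this distance by at most $p/N$. Changing one row of $E$ changes it by at most $1/N$. By the bounded differences inequality, the distance is below any prescribed constant with probability $1-Ce^{-cN}$, provided $p/N$ is small.

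Expanding both denominators in Chebyshev polynomials of the second kind gives
$$\int g(\zeta,y)\,d\mu_q(y)=(1+\zeta q)\sum_{j\ge0}(-\zeta q)^j=1,$$
where the case $q=1$ follows by continuity. Since $g(\zeta,\cdot)$ has uniformly bounded variation on $I_\eta$, (11) follows. In particular, $\mathcal X$ has positive Lebesgue measure.

**Step 2: the joint law.** Give $(X,(x_j,w_j)_j)$ the density proportional to
$$
\mathbf 1_{\mathcal X}(X)\exp\Big\{-\frac12\|X\|_F^2+\sum_j\Big(\sqrt{t_j}\,x_j^\top Xw_j-\frac{N+t_j}2\|x_j\|^2-\frac{D+t_j}2\|w_j\|^2\Big)\Big\}.\tag{12}
$$
Given $X$, this density factors over $j$. Integrating out $w_j$ leaves $x_j$ with precision matrix
$$(N+t_j)I-\frac{t_jXX^\top}{D+t_j}=N\,g(\zeta_j,Y)^{-1}.$$
By (8), it is uniformly positive definite on $\mathcal X$. So (12) is integrable, and given $X$ the pairs $(x_j,w_j)$ are independent centered Gaussians. This proves (a).

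**Step 3: Gram matrices.** Let $C_x,C_w$ be the conditional covariances of $x_j,w_j$. The eigenvalues of $C_w$ are those of $C_x$ multiplied by $(N+t_j)/(D+t_j)$, together with $D-N$ copies of $1/(D+t_j)$. In particular,
$$\operatorname{tr}C_w-1=\frac{N+t_j}{D+t_j}(\operatorname{tr}C_x-1).$$
Both covariances therefore have trace within $\eta/2$ of $1$ and norm at most $4/(\eta^2N)$.

The same bounds hold for a linear combination of the independent vectors whose coefficient vector has norm one. By Bernstein's inequality, its squared norm is within $\eta/4$ of its mean with probability $1-2e^{-c'N}$. A $1/4$-net of coefficient vectors has at most $9^{2p}$ points. A union bound proves (b) when $p/N$ is small. For two copies, condition on both matrices $X$.

**Step 4: the observation law.** Given all the vectors, (12) says that $X$ is distributed as $B+E$ conditioned on lying in $\mathcal X$. On the event in (b),
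$$\|B\|\le(1+\eta)\sqrt{1-2\eta}\,(ND)^{1/4}\le(ND)^{1/4}.$$
By (11), removing the conditioning then costs at most $Ce^{-cN}$ in total variation. The event in (b) fails with probability at most $Ce^{-cN}$. This proves (c). ∎
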